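\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\fall}[2]{#1^{\underline{#2}}}

\begin{document}

\title{Injectivity of higher pullbacks of modular forms on orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Williams attached to a modular form $F$ on $\mathrm{O}(2,\ell)$ a sequence of cusp forms $P_NF$, $N\ge 1$, on a special cycle. We prove that for every sufficiently large $N$ the single form $P_NF$ determines the even or the odd part of $F$, according to the parity of $N$. This holds for noncompact cycles of any dimension and in all weights, apart from four cases of low weight in which it can fail. Unless the cycle is a divisor of even dimension, the threshold for $N$ is polynomial in the weight. The main tool is a reduction modulo a prime of size about $\sqrt N$.
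\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be an even lattice of signature $(1,\ell-1)$ and let $L\subseteq\Lambda$ be a Lorentzian sublattice of rank $m$, with $1\le m<\ell$. Write the points of the upper half-space $\mathbb H_\Lambda$ as $z+w$, where $z\in\mathbb H_L$ and $w\in L^\perp\otimes\C$. The locus $w=0$ covers a special cycle of dimension $m$. If $F$ is a modular form of weight $k$ on $\mathbb H_\Lambda$, then the main theorem of Williams \cite[Theorem 4.1]{W} provides \emph{higher pullbacks} $P_N^LF$. These are modular forms of weight $k+N$ on $\mathbb H_L$ with values in the symmetric $N$-forms on $L^\perp$, and they are cusp forms when $N\ge1$.

That theorem leaves open whether the cusp form it produces is nonzero. The first nonzero member of the sequence is the quasi-pullback, but the Fourier coefficients of the later members are oscillating sums of values of Gegenbauer polynomials. There is one evident reason for vanishing: $P_N^LF$ only sees the part of $F$ whose parity in $w$ is that of $N$. We show that for large $N$ there is no other reason.

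Fix a congruence subgroup $\Gamma$ of the orthogonal modular group of $\Lambda\oplus\mathrm{II}_{1,1}$. Call a weight $k\ge1$ \emph{exceptional} if $k\le m/2$, or if $m=\ell-1$ and $k=m/2+1$.

\begin{thm}\label{main}
Suppose $k$ is not exceptional. There is an $N_0$ such that, for every $N\ge N_0$ and every $F\in M_k(\Gamma)$,
\begin{equation}\label{parity}
P_N^LF=0\quad\Longleftrightarrow\quad F(z-w)=(-1)^{N+1}F(z+w).
\end{equation}
\end{thm}

Thus each single $P_N^L$ of large order embeds the even or the odd forms of weight $k$ into the cusp forms on the cycle. Nonzero forms of positive weight have $k\ge\ell/2-1$. This leaves only four exceptional cases: $k=\ell/2-1$, $(\ell-1)/2$ or $(\ell+1)/2$ in codimension one, and $k=\ell/2-1$ in codimension two. We give a counterexample in each of them.

For most cycles we can also bound $N_0$.

\begin{thm}\label{bounds}
There is a constant $C$, depending only on $\Gamma$ and $L$, such that the following hold for every weight $k$ that is not exceptional.

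(i) If $\ell-m\ge2$, then one can take $N_0=Ck^2$.

(ii) If $\ell-m=1$ and $m$ is odd, then one can take $N_0=Ck^4$. Moreover, for $N\ge Ck^2$, the two equations $P_N^LF=P_{N+2}^LF=0$ imply the right side of \eqref{parity}.
\end{thm}

For Hilbert modular forms ($\ell=2$) the exponent $2$ in (ii) is best possible. In general we only know the lower bound $k^{\ell/(\ell-1)}$, and we do not determine the true size of $N_0$. For divisors of even dimension the proof uses the Skolem--Mahler--Lech theorem and gives no bound on $N_0$. As in \cite[Theorem 4.1]{W}, the cycles considered here have a cusp; compact cycles, which exist only in dimension at most two, are not treated.

The injectivity results that we know of use all orders, or an initial segment of them. Eichler and Zagier \cite{EZ} showed that a Jacobi form of index $t$ is determined by its development coefficients of order at most $2t$. In codimension one the $P_N^L$ are holomorphic versions of Juhl's operators \cite{J}. Kobayashi and Pevzner \cite{KP} inverted the whole sequence of these on the holomorphic discrete series, and Labriet \cite{La} studied higher codimension. On those spaces a single $P_N^L$ has an infinite-dimensional kernel in either parity, so Theorem \ref{main} depends on modularity. The quasi-pullback is treated in \cite{GHS}, and for vector-valued forms by Ma \cite{Ma}. Linear independence of Rankin--Cohen brackets of Eisenstein series is studied in \cite{NSSXY,TB}. For a divisor of odd dimension, a fixed Fourier coefficient of $P_N^LF$ is the $N^{\text{th}}$ coefficient of an algebraic power series, to which the classical Skolem--Mahler--Lech theorem does not apply. See \cite{BBY} for that problem and \cite{KM} for a $2$-adic approach to Legendre polynomials.

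Our method is to choose a prime $p$ with $N=Mp+a$, where both digits are large compared with $k$ and small compared with $p$. Modulo $p$, the form $P_N^LF$ becomes a sum of derivatives of pullbacks of order at most $M+a$. The filtration theory of Serre, Swinnerton-Dyer and Katz shows that such a sum vanishes only if each term does. One vanishing pullback therefore produces many pullbacks that vanish modulo $p$, and these determine the first Fourier coefficients of $F$ modulo $p$.

Section 2 collects what we need about orthogonal modular forms modulo $p$. Both theorems are proved for Heegner divisors in section 3 and for cycles of higher codimension in section 4. Section 5 contains the counterexamples, the lower bound, and applications to Rankin--Cohen brackets, Siegel modular forms and Jacobi forms.

\section{Orthogonal modular forms modulo $p$}

\subsection{Pullbacks}
We keep the conventions of \cite[\S2]{W}. The quadratic form is $Q$, the bilinear form is $\langle x,y\rangle=Q(x+y)-Q(x)-Q(y)$, and the positive cone is denoted $\mathcal C$. Put $\Lambda_1=\Lambda\oplus\mathrm{II}_{1,1}$. The group $G=\mathrm{SO}^+(\Lambda_1\otimes\R)$ acts on $\mathbb H_\Lambda=\Lambda\otimes\R+i\mathcal C$ through $z\mapsto(-Q(z),z,1)$. Let $\Gamma_\Lambda(D)$ be the group of $g\in G$ with $(g-1)\Lambda_1\subseteq D\Lambda_1$.

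Since we may shrink $\Gamma$, we assume that $\Lambda=L\oplus L^\perp$ and $\Gamma=\Gamma_\Lambda(D)$. Then $w\mapsto-w$ splits $M_k(\Gamma)$ into eigenspaces $M_k^+$ and $M_k^-$. A form has an expansion
$$F=\sum_\lambda c(\lambda)\q^\lambda,\qquad \lambda=(r,\mu)\in D^{-1}\big(L'\oplus(L^\perp)'\big)\cap\overline{\mathcal C}.$$
The coefficients are invariant under the group $\mathcal U$ of $A\in\mathrm{SO}^+(\Lambda)$ with $A\equiv1$ mod $D$. For $\ell\ge3$ this group acts irreducibly on $\Lambda\otimes\C$, by Borel's density theorem.

For a function $\phi(r,\mu)$ we write
$$F[\phi]=\sum_r\Big(\sum_\mu c(r,\mu)\phi(r,\mu)\Big)\q^r.$$
We normalize the Laplacian by $\Delta\q^r=Q(r)\q^r$. Put $s=k-m/2$ and define $g_N^s$ by
$$\sum_{N\ge0}g_N^s(x,y)t^N=(1-xt+yt^2)^{-s}.$$
Until section 5 we have $s>0$. Up to a nonzero constant, the value of $P_N^LF$ at $(u,\dots,u)$, for $u\in L^\perp\otimes\C$, is then
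\begin{equation}\label{def}
P_N^LF(u)=F\big[g_N^s(\langle\mu,u\rangle,-Q(u)Q(r))\big],
\end{equation}
and we use this normalization. By \cite[3.5, 3.6 and 4.1]{W}, the operator \eqref{def} intertwines $|_k$ and $|_{k+N}$ for the full real group attached to $L$, and it maps $M_k(\Gamma)$ to $M_{k+N}(\Gamma_L(D))$.

Clearly $P_N^L$ kills $M_k^{-\epsilon}$, where $\epsilon=(-1)^N$. So \eqref{parity} says that $P_N^L$ is injective on $M_k^\epsilon$.

\subsection{Separating derivatives}
Let $p\nmid 6D\det\Lambda$ be a prime. Let $\OO$ be a valuation ring of $\C$ whose maximal ideal $\mathfrak m$ contains $p$, and let $\F=\OO/\mathfrak m$. This field is algebraically closed. For a series $h$ with complex coefficients, $h\equiv0$ means that all coefficients lie in $\mathfrak m$.

We recall the following from \cite{Ka} and \cite[\S4]{Gr}. Suppose $n\ge5$ is prime to $p$ and $f\in M_\nu(\Gamma_1(n))$ has coefficients in $\OO$, with $f\not\equiv0$. The \emph{filtration} $\omega(f)\ge0$ is the least weight of a modular form over $\F$ of this level with the same reduced $q$-expansion. It is congruent to $\nu$ modulo $p-1$. For $\theta=q\frac{d}{dq}$ one has $\omega(\theta f)\le\omega(f)+p+1$, with equality if $p\nmid\omega(f)$.

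\begin{lem}\label{ell}
Let $f_j$, $0\le j\le J$, be elliptic modular forms of weight $\nu-2j>0$ and of level prime to $p$, where $\nu<p-1$. If $\sum_j\theta^jf_j\equiv0$, then every $f_j\equiv0$.
\end{lem}
\begin{proof}
Rescaling $\tau$ reduces us to some $\Gamma_1(n)$, whose spaces of modular forms have bases with integral coefficients. Suppose the claim fails. After multiplying by an element of $\OO$, all $f_j$ have coefficients in $\OO$ and some $f_j\not\equiv0$. Take the largest such $j$. Then $\omega(f_j)=\nu-2j$, and so $\omega(\theta^jf_j)=\nu+j(p-1)$. The sum of the terms with smaller index is zero modulo $\mathfrak m$ or has filtration at most $\nu+(j-1)(p-1)$. This is a contradiction.
\end{proof}

\begin{prop}\label{sep}
Suppose $k>m/2$ and $2(k+n)<p-1$. Let $h_j\in M_{k+n-2j}(\Gamma_L(D))$ for $0\le j\le n/2$. If $\sum_j\Delta^jh_j\equiv0$, then every $h_j\equiv0$.
\end{prop}
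\begin{proof}
Let $J$ be the largest index in the sum. By induction it is enough to show that $h_J\equiv0$. We restrict to the curve $z=e\tau$, where $e\in L\cap\mathcal C$ and $p\nmid Q(e)$.

First consider one step, from a Lorentzian lattice of rank $i+1\le m$ to a sublattice $K$ of rank $i$. Let $h$ have weight $\nu\ge k$, put $\sigma=\nu-i/2>0$, and take a real normal vector $u$ with $Q(u)=-1$. With $x=\langle\mu,u\rangle$ and $y=Q(r)$ we have $Q(r+\mu)=y-x^2/4$. Expand
$$(y-x^2/4)^j=\sum_{t=0}^jb_t\,y^tg^\sigma_{2j-2t}(x,y).$$
By the orthogonality of Gegenbauer polynomials, $b_j$ is the mean of $(1-\xi^2)^j$ against the weight $(1-\xi^2)^{\sigma-1/2}$ on $[-1,1]$. That is, $b_j=(\sigma+1/2)_j/(\sigma+1)_j$, where $(\cdot)_j$ is the rising factorial. This is a $p$-adic unit when $\nu+2j\le k+n$. By \eqref{def},
$$(\Delta^jh)\big|_K=\sum_{t=0}^jb_t\,\Delta^t\big(P^K_{2j-2t}h(u)\big),$$
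and the term $t=j$ is $b_j\Delta^j(h|_K)$.

Iterate this along a chain of sublattices from $L$ down to $\Z e$, where $\Delta=\theta^2/4Q(e)$. We obtain
$$\sum_j(\Delta^jh_j)(e\tau)=\sum_{t=0}^J\theta^{2t}f_t,$$
where $f_t$ has weight $2(k+n)-4t$ and $f_J$ is a unit multiple of $h_J(e\tau)$. The composite pullbacks are equivariant for the real group attached to $\Z e$. Hence each $f_t$ is modular for the principal congruence subgroup of level $2DQ(e)^2$, whose image lies in $\Gamma_L(D)$. Lemma \ref{ell} gives $h_J(e\tau)\equiv0$.

Suppose the set of exponents $r$ at which the coefficient of $h_J$ is not in $\mathfrak m$ is nonempty. For all $e$ in some open subcone of $\mathcal C\cap(L\otimes\R)$, the minimum of $\langle r,e\rangle$ on this set is attained only once. That subcone contains lattice vectors with $p\nmid Q(e)$, and for these $h_J(e\tau)\not\equiv0$. This is a contradiction.
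\end{proof}

\subsection{A uniform Sturm bound}
Fix $\xi\in\mathcal C$ such that $|\lambda|:=\langle\lambda,\xi\rangle$ is injective on $\Lambda\otimes\Q$. On $\overline{\mathcal C}$ this function is comparable to a Euclidean norm. The \emph{leading exponent} of a series is the exponent with least $|\lambda|$. The constants in the next lemma are independent of $p$ and $k$.

\begin{lem}\label{sturm}
For every large prime $p$ one can choose $\OO$ so that the following holds whenever $0<2k<p-1$. Every nonzero $F\in M_k(\Gamma)$ has a scalar multiple with coefficients in $\OO$ such that $c(\lambda_0)\not\equiv0$ for some $\lambda_0=(r_0,\mu_0)\ne0$ with $|\lambda_0|=O(k)$. If $\ell\ge3$, one can also arrange that $\mu_0\ne0$.
\end{lem}
\begin{proof}
\emph{Step 1.} Take a nonzero cusp form $f$ with leading exponent $\lambda\in\mathcal C$ and leading coefficient $1$. For rational $A\in\mathrm{SO}^+(\Lambda\otimes\R)$ near the identity, $f(A^{-1}z)$ has leading exponent $A\lambda$. These points are dense in an open piece of a hyperboloid. So there are forms $\varphi_0,\dots,\varphi_\ell$ of a common weight $\nu$, with leading coefficients $1$ and affinely independent leading exponents.

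Choose a congruence subgroup $\Gamma'\subseteq\Gamma$ for which the $\varphi_i$ and all $F(2z)$, $F\in M_*(\Gamma)$, are modular. The ring $M_*(\Gamma')$ is finitely generated of dimension $\ell+1$ \cite{BB}. After replacing the $\varphi_i$ by powers, $h(n)=\dim M_{n\nu}(\Gamma')$ is a polynomial of degree $\ell$ for large $n$. Let $\mathbf f=(f_1,\dots,f_t)$ be generators of the ring that include the $\varphi_i$.

\emph{Step 2.} We show that the coefficients of the $f_i$ lie in a finitely generated ring. The forms $f_j(2z)$ generate the modular forms for a group commensurable with $\Gamma'$, so $f_i$ is integral over $\C[\mathbf f(2z)]$. A relation $\Psi_i(f_i,\mathbf f(2z))=0$ of least degree in the first variable has $\partial_1\Psi_i(f_i,\mathbf f(2z))\ne0$. Let $a_i\q^{\delta_i}$ be the leading term of this series.

Suppose $|\lambda|>|\delta_i|$, and truncate every $f_j$ to the exponents $\lambda'$ with $|\lambda'|<|\lambda|$. Substitute the truncations in $\Psi_i$. Because $2|\lambda|>|\lambda+\delta_i|$, Taylor's formula shows that the coefficient of $\q^{\lambda+\delta_i}$ in the result is $-a_i$ times the coefficient of $\q^\lambda$ in $f_i$. By induction, all coefficients lie in the ring $\mathcal A$ generated by the $a_i^{-1}$, the coefficients of the $\Psi_i$, and finitely many initial coefficients.

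\emph{Step 3.} A large prime $p$ is not a unit of $\mathcal A$, so we can choose $\OO\supseteq\mathcal A$ with $p\in\mathfrak m$. The coefficients of any nonzero modular form $F$ for $\Gamma'$ lie in a finitely generated $\mathcal A$-module. As $\mathcal A$ is Noetherian, they generate a finitely generated, hence principal, $\OO$-module. So a multiple of $F$ has coefficients in $\OO$ and nonzero reduction. Let $\operatorname{ord}F$ be the value of $|\cdot|$ at the leading exponent of that reduction. This function is nonnegative and additive on products.

Let $F$ have weight $k$. If $n$ is a large fixed multiple of $k$, then
$$h(n)-h(n-k)=O(kn^{\ell-1})<\binom{n+\ell}{\ell}.$$
Hence there are a nonzero homogeneous polynomial $\Psi$ of degree $n$ and a modular form $H$ with $\Psi(\varphi_0,\dots,\varphi_\ell)=F^\nu H$. The monomials of degree $n$ in the $\varphi_i$ have distinct leading exponents of size $O(n)$ and leading coefficients $1$. Therefore $\nu\operatorname{ord}F\le\operatorname{ord}\Psi(\varphi_0,\dots,\varphi_\ell)=O(k)$.

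\emph{Step 4.} Let $F\in M_k(\Gamma)$ be normalized as in Step 3. It is not congruent to a constant, since otherwise $F(e\tau)$, for $p\nmid Q(e)$, would have weight $2k$ and filtration $0$. Hence $F(z)-F(2z)\not\equiv0$. This form has no constant term, so applying Step 3 to it gives $\lambda_0\ne0$. If $\ell\ge3$, irreducibility gives finitely many $A\in\mathcal U$ with $\bigcap A^{-1}(L\otimes\Q)=0$. We replace $\lambda_0$ by one of the $A\lambda_0$.
\end{proof}

\subsection{The choice of a prime}\label{setup}

\begin{lem}\label{prime}
For every large $N$ there is a prime $p$ such that $N=Mp+a$ with $\sqrt N/21\le M,a\le p/100$.
\end{lem}
\begin{proof}
Let $X=10\sqrt N$. For a fixed smooth $1$-periodic function $W$, the equidistribution estimate in \cite[\S1]{MRSTT} gives
$$\sum_{X\le p\le2X}W(N/p)=\int_X^{2X}W(N/t)\frac{dt}{\log t}+O\Big(\frac X{\log^2X}\Big).$$
Take $W\ge0$ nonzero and supported in $[1/200,1/100]+\Z$. The integral is then $\gg X/\log X$. Any prime that contributes to the sum has the required property.
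\end{proof}

Sections 3.1 and 4 argue by contradiction in the following situation. We have $N\ge Ck^2$ with $C$ large, $\epsilon=(-1)^N$, and a nonzero $F\in M_k^\epsilon$ with $P_N^LF=0$. We choose $p,M,a$ by Lemma \ref{prime}, and then choose $\OO$, the scaling of $F$ and $\lambda_0=(r_0,\mu_0)$ by Lemma \ref{sturm}. By enlarging $C$ we make $\min(M,a)/k$ as large as we wish. This has three consequences.
\begin{itemize}
\item Proposition \ref{sep} applies for all $n\le M+a+2$.
\item The nonzero integers and half-integers that occur as factors in the Gegenbauer identities of such degrees are smaller than $p/2$, and hence are units.
\item The $\mu$ with $c(r_0,\mu)\ne0$ satisfy $-Q(\mu)\le Q(r_0)=O(k^2)$. They lie in a box of side $O(k)$ and are distinct modulo $p$.
\end{itemize}

\section{Pullbacks to Heegner divisors}

In this section $m=\ell-1$. Let $v$ generate $L^\perp$ and put
$$d=-Q(v),\qquad x=\langle\mu,v\rangle,\qquad y=dQ(r).$$
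Then $4y-x^2=4dQ(\lambda)$. We abbreviate $P_NF=P_N^LF(v)=F[g_N^s(x,y)]$.

\subsection{Divisors of odd dimension}
Suppose $m$ is odd, so that $s=\kappa+1/2$ with an integer $0\le\kappa<k$. We work in the situation of section \ref{setup}. The first lemma is Schur's congruence for Legendre polynomials (see \cite{Wa}), with a shifted parameter.

\begin{lem}\label{schur}
For $0\le b<p$ we have $g^s_{Mp+b}(x,y)\equiv g_M^{1/2}(x^p,y^p)\,g_b^s(x,y)$ modulo $p$.
\end{lem}
\begin{proof}
With $H=1-xt+yt^2$,
$$H^{-s}=H^{(p-1)/2-\kappa}\,(H^{-1/2})^p\equiv H^{(p-1)/2-\kappa}\,(1-x^pt^p+y^pt^{2p})^{-1/2}.$$
The first factor is a polynomial in $t$ of degree less than $p$. The second is a series in $t^p$ with constant term $1$. Compare coefficients.
\end{proof}

For $b\in\{a,a+2\}$ define $p$-integral numbers $\gamma(b,j)$ by
$$g_M^{1/2}\,g_b^s=\sum_{j\equiv M+b\ (2)}\gamma(b,j)\,y^{(M+b-j)/2}g_j^s.$$
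On the exponents of $F$ we have $x^p\equiv x$ and $y^p\equiv y$. So Lemma \ref{schur} and Proposition \ref{sep} show that
\begin{equation}\label{many}
P_{Mp+b}F=0\quad\Longrightarrow\quad\gamma(b,j)\,P_jF\equiv0\ \text{ for all }j.
\end{equation}

\begin{lem}\label{gamma}
Let $I=\lfloor\min(M,a)/2\rfloor$, and consider the indices $j=M+a-2i$ with $0\le i\le I$.

(i) At most $4\kappa$ of them have $\gamma(a,j)\equiv0$.

(ii) At most one of them has $\gamma(a,j)\equiv\gamma(a+2,j)\equiv0$.
\end{lem}
\begin{proof}
(i) Write $g_M^{1/2}=\sum_tb_ty^tg^s_{M-2t}$. The $b_t$ are $p$-integral and $b_0$ is a unit. Also $b_t=0$ for $t>\kappa$, because the weight function $(1-\xi^2)^\kappa$ is a polynomial of degree $2\kappa$ and the Legendre polynomial is orthogonal to all lower degrees.

Put $\eta_l=(s)_l/l!$. By Dougall's formula \cite[18.18.22]{DLMF}, for $0\le l\le\min(n,n')$ the coefficient of $y^lg^s_{n+n'-2l}$ in $g^s_ng^s_{n'}$ is
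$$\frac{n+n'+s-2l}{n+n'+s-l}\,\eta_l\,\eta_{n-l}\,\eta_{n'-l}\,\frac{(2s)_{n+n'-l}}{(s)_{n+n'-l}}\,\frac{(n+n'-2l)!}{(2s)_{n+n'-2l}}.$$
Call this $\delta_t(i)$ when $(n,n',l)=(M-2t,a,i-t)$, and put $\delta_t(i)=0$ for $t>i$. Then $\gamma(a,M+a-2i)=\sum_{t\le\kappa}b_t\delta_t(i)$. The number $\delta_0(i)$ is a unit, and for $t<\kappa$,
$$\delta_{t+1}(i)=\delta_t(i)\,\frac{(i-t)(M-i-t)(s+a-i+t)(s+M+a-i-t)}{(s+i-t-1)(s+M-i-t-1)(a-i+t+1)(2s+M+a-i-t-1)}.$$
The factors in the denominator are positive, hence units. So $\gamma(a,M+a-2i)$ is a unit times the value at $i$ of a fixed polynomial of degree at most $4\kappa$ with $p$-integral coefficients. At $i=0$ only the term $t=0$ survives. The polynomial is therefore nonzero modulo $p$.

(ii) By (i) we may assume $\kappa>0$. Put $A=a+\kappa$ and $J=j+\kappa$, and consider the $3j$-symbols
$$f(n)=\begin{pmatrix}n&M&J\\ \kappa&0&-\kappa\end{pmatrix},\qquad A\le n\le J+M.$$
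We use their standard properties \cite[\S\S34.2--34.3]{DLMF}; all factorials involved are units. The numbers $f(n)$ lie in $\OO$. The stretched symbol $f(J+M)$ is, up to sign, the square root of a quotient of factorials, so it is a unit. The same holds for admissible symbols with lower row zero and even upper sum. Multiplied by $(1-\xi^2)^{\kappa/2}$, the Gegenbauer polynomial of degree $b$ and parameter $s$ is a unit multiple of the associated Legendre function of degree $b+\kappa$ and order $\kappa$. Gaunt's integral formula thus shows that $\gamma(b,j)$ is a unit multiple of $f(b+\kappa)$.

The recurrence of Schulten and Gordon \cite{SG} reads
$$nE(n+1)f(n+1)+B(n)f(n)+(n+1)E(n)f(n-1)=0,$$
where
\begin{align*}
E(n)^2&=\big(n^2-(J-M)^2\big)\big((J+M+1)^2-n^2\big)(n^2-\kappa^2),\\
B(n)^2&=(2n+1)^2\kappa^2\big(n(n+1)+M(M+1)-J(J+1)\big)^2.
\end{align*}
Here $E(n)$ is a unit for $A<n\le J+M$. Suppose $f(A)\equiv f(A+2)\equiv0$. Then $f(A+1)\not\equiv0$, since otherwise the recurrence would give $f(J+M)\equiv0$. Hence $B(A+1)\equiv0$. This determines $J(J+1)$ modulo $p$, and so it determines $J<(p-1)/2$.
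\end{proof}

\begin{lem}\label{run}
Let $x_1,\dots,x_n\in\F$ be distinct, let $y,c_1,\dots,c_n\in\F$, and put $u_j=\sum_ic_ig_j^s(x_i,y)$. Suppose $u_j=0$ for $2n$ consecutive indices $j\le M+a+1$. Then $c_i=0$ for every $i$, except possibly when $x_i=y=0$.
\end{lem}
\begin{proof}
If $y=0$, then $g_j^s$ is a unit multiple of $x^j$ and the claim follows from Vandermonde's determinant. Let $y\ne0$. For $j\ge1$,
$$xg_j^s=\frac{j+1}{j+s}\,g_{j+1}^s+\frac{j+2s-1}{j+s}\,y\,g_{j-1}^s.$$
Therefore $g^s_{j+n}\prod_i(x-x_i)$ is a combination of $g_j^s,\dots,g^s_{j+2n}$ in which $g_j^s$ has a nonzero coefficient. This polynomial vanishes at every $x_i$. So $u_{j+1}=\dots=u_{j+2n}=0$ implies $u_j=0$. By descending induction, $u_0=\dots=u_{n-1}=0$. Since $g_j^s$ has degree exactly $j$ in $x$, all $c_i$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}(ii)]
Let $n=O(k)$ be the number of $\mu$ with $c(r_0,\mu)\ne0$. If $N\ge Ck^4$, then $I\ge(4\kappa+1)(n+1)$. By \eqref{many} and Lemma \ref{gamma}(i), we get $P_jF\equiv0$ for $n$ consecutive indices $j\le M+a$ of the parity of $N$. If instead $N\ge Ck^2$ and also $P_{N+2}F=0$, then $I\ge2n+2$, and Lemma \ref{gamma}(ii) gives the same conclusion. The pullbacks of the other parity vanish because $F\in M_k^\epsilon$.

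Apply Lemma \ref{run} to the coefficient of $\q^{r_0}$. Since $c(\lambda_0)\not\equiv0$, we must have $x\equiv y\equiv0$ at $\lambda_0$. The first congruence forces $\mu_0=0$. Then $\ell=2$ and $r_0\ne0$ by Lemma \ref{sturm}. So $y$ is a unit times the square of a nonzero integer of size $O(k)$, which is a contradiction.
\end{proof}

\subsection{Divisors of even dimension}
Now suppose $m$ is even and $k$ is not exceptional, so that $s\ge2$ is an integer. In this subsection $k$ is fixed, and constants may depend on the forms under discussion. We use a theorem of Vign\'eras \cite{V} (see also \cite{Br}, and \cite{Di} for this formulation): a nonzero holomorphic modular form of half-integral weight on $\Gamma_1(4n)$ whose exponents lie in finitely many square classes has weight $1/2$ or $3/2$.

\begin{lem}\label{thin}
Let $K$ be a number field, and suppose $F\in M_k(\Gamma)$ satisfies $\sqrt{-dQ(\lambda)}\in K$ whenever $c(\lambda)\ne0$. If $\Lambda$ is isotropic, then $F=0$. If $\Lambda$ is anisotropic, then $\ell=3$ and $F$ is a cusp form.
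\end{lem}
\begin{proof}
Suppose $\Lambda$ is isotropic, and take the Fourier--Jacobi expansion along an isotropic vector. The theta components of a coefficient of index $t>0$ are holomorphic modular forms for congruence subgroups, of weight $k-(\ell-2)/2=s+1/2\ge5/2$. Their exponents are the numbers $Q(\lambda)/t$, which lie in finitely many square classes. They vanish by the theorem of Vign\'eras, applied after rescaling the variable. So the support of $F$ lies on one isotropic ray. The support is invariant under $\mathcal U$, so $F$ is constant and hence zero.

Suppose $\Lambda$ is anisotropic. Indefinite forms of rank at least five are isotropic, so $\ell=3$ and $k\ge3$. The cusps are points, namely $\infty$ and the $X\in\Lambda\otimes\Q$. Let $T_X$ be the translation by $X$ and let $J$ be a fixed rational inversion, as in \cite[Proposition 2.1]{W}. Write $A(X)$ for the constant term of $F|_kT_XJ$.

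For rational $g\in G$, the constant term of $F|_kg$ depends only on the isotropic vector $g(1,0,0)$. It is $\Gamma$-invariant and homogeneous of degree $k$ in that vector. There are finitely many $\Gamma$-orbits of primitive isotropic vectors, and $T_XJ(1,0,0)=-(-Q(X),X,1)$. Hence $A(X)=O(n(X)^{-k})$, where $n(X)$ is the denominator of $X$.

Fix $X$ and let $p$ be a large prime that splits completely in $K$. Let $\psi$ be the indicator function of those exponents $\lambda$ for which $-dQ(\lambda)$ is a nonresidue modulo $p$. Expand it as
$$\psi(\lambda)=\sum_{b\in D\Lambda/pD\Lambda}\hat\psi(b)e^{2\pi i\langle\lambda,b\rangle/p}.$$
Then $\hat\psi(0)\ge1/4$ and $\sum_b|\hat\psi(b)|^2\le1$. Since $\psi$ vanishes on the support of $F$, we have $\sum_b\hat\psi(b)F(z+b/p)=0$, and therefore $\sum_b\hat\psi(b)A(X+b/p)=0$. For $b\ne0$ the denominator of $X+b/p$ is divisible by $p$. The Cauchy--Schwarz inequality gives $A(X)=O(p^{3/2-k})$, so $A(X)=0$. Finally, the cusp $\infty$ is $\Gamma$-equivalent to some $X$.
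\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for divisors of even dimension]
Suppose $P_N$ fails to be injective on $M_k^\epsilon$ for infinitely many $N$ with $(-1)^N=\epsilon$. Infinitely many of these lie in one progression $\mathcal N=N_1+24\mathbb N$.

\emph{Step 1: a kernel vector for all $N\in\mathcal N$.} For $y>0$, partial fractions give
$$g_N^s(x,y)=\sum_\alpha\pi_\alpha(N)\alpha^N,$$
where $\alpha$ runs over the distinct roots of $T^2-xT+y$ and the $\pi_\alpha$ are polynomials. If $Q(\lambda)>0$, the roots are $\alpha\ne\bar\alpha$, and with $\rho=\bar\alpha/\alpha$ we have
\begin{equation}\label{pi}
\pi_\alpha(N)=\sum_{j=0}^{s-1}\binom{s+j-1}{j}\binom{N+s-j-1}{s-j-1}\frac{(-\rho)^j}{(1-\rho)^{s+j}}.
\end{equation}
In particular $\pi_{-\alpha}=\pi_\alpha\ne0$. If $y=0$, then $x=0$ and $g_N^s(x,y)=0$ for $N\ge1$.

All the roots lie in the compositum $\mathbb K$ of the quadratic fields, whose roots of unity form the group $\boldsymbol\mu_{24}$. Let $\mathcal R$ be the ring of functions on $\mathcal N$ of the form $\sum_\beta a_\beta(N)\beta^N$, with polynomials $a_\beta\in\C[N]$ and finitely many $\beta\in\mathbb K^\times$ that are distinct modulo $\boldsymbol\mu_{24}$. By the Skolem--Mahler--Lech theorem \cite[\S2.1]{EPSW}, such a sum has only finitely many zeros unless every $a_\beta$ is zero. In particular $\mathcal R$ is an integral domain.

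Consider the matrix of $P_N$, with columns indexed by a basis of $M_k^\epsilon$ and rows indexed by $r$. Its entries lie in $\mathcal R$. Each maximal minor has infinitely many zeros and so is zero. The columns are therefore dependent over $\mathcal R$. This gives a finite nonempty set $\mathcal B\subset\mathbb K^\times$, distinct modulo $\boldsymbol\mu_{24}$, and nonzero polynomials $F_\beta\in M_k^\epsilon[N]$ such that
$$P_N\Big(\sum_{\beta\in\mathcal B}\beta^NF_\beta(N)\Big)=0\qquad(N\in\mathcal N).$$
Let $c_\beta(\lambda)\in\C[N]$ be the Fourier coefficients of $F_\beta$.

Fix $\beta_0\in\mathcal B$, an exponent $\lambda=(r,\mu)$ with $Q(\lambda)>0$, and a root $\alpha$ belonging to $\lambda$. In the coefficient of $\q^r$, collect the terms whose base lies in $\beta_0\alpha\boldsymbol\mu_{24}$. The roots $\alpha$ and $-\alpha$ belong to $(r,\mu)$ and $(r,-\mu)$, and they contribute equally because $F_{\beta_0}$ has parity $\epsilon$. We obtain the polynomial identity
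\begin{equation}\label{rel}
2c_{\beta_0}(\lambda)\pi_\alpha+\sum\omega^{N_1}c_\beta(r,\mu')\pi_{\alpha'}=0.
\end{equation}
The sum is over $\beta\in\mathcal B$ and roots $\alpha'\ne\pm\alpha$, belonging to exponents $(r,\mu')$, such that $\omega=\beta\alpha'/\beta_0\alpha\in\boldsymbol\mu_{24}$. It has at most $24\,\#\mathcal B$ terms.

\emph{Step 2: the support of the $F_\beta$.} Let $K=\Q(\mathcal B,\boldsymbol\mu_{24})$ and suppose $\alpha\notin K$. Any $\alpha'$ in \eqref{rel} has $\alpha'/\alpha\in K$. So the nontrivial automorphism of $K(\alpha)/K$ moves both $\alpha$ and $\alpha'$, and it must send them to $\bar\alpha$ and $\bar\alpha'$. It follows that $\alpha'/\alpha$ is real. Since $|\alpha'|^2=y=|\alpha|^2$, we get $\alpha'=\pm\alpha$. Thus the sum in \eqref{rel} is empty and $c_{\beta_0}(\lambda)=0$.

Because $\Q(\alpha)=\Q(\sqrt{-dQ(\lambda)})$, Lemma \ref{thin} applies to all values of all the $F_\beta$. If $\Lambda$ is isotropic, this is already a contradiction.

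\emph{Step 3: the anisotropic case.} Here $\ell=3$, $s=k-1\ge2$, and the values of the $F_\beta$ are cusp forms. Evaluate all polynomials at a fixed integer $N_2\ge0$ with $F_{\beta_0}(N_2)\ne0$. Choose $\lambda_1$ with $c_{\beta_0}(\lambda_1)\ne0$. For a cusp form the function $|F(z)|^2Q(\operatorname{im}z)^k$ is bounded, so Parseval's identity gives
\begin{equation}\label{hecke}
\sum_{\beta}\sum_{|\lambda|\le R}|c_\beta(\lambda)|^2=O(R^{2k}).
\end{equation}

The group $\mathcal U$ acts cocompactly on the hyperbolic plane $\{Q=Q(\lambda_1)\}\cap\mathcal C$. In this plane $L\otimes\R$ cuts out a geodesic. Consider the arc at distance $\log R$ from the geodesic that lies over a fixed segment of it. The diameter of the arc tends to infinity with $R$. So the number $n(R)$ of points of $\mathcal U\lambda_1$ within a suitable fixed distance of the arc also tends to infinity. These points $\lambda=(r,\mu)$ satisfy $|\lambda|=O(R)$ and $Q(r)\asymp R^2$.

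For each of them, $|1-\rho|^2=4dQ(\lambda_1)/y\asymp R^{-2}$. Hence $|\pi_\alpha|\asymp R^{2s-1}$ by \eqref{pi}. The other terms of \eqref{rel} have $\alpha'=\zeta\alpha$, with $\zeta\ne\pm1$ in a fixed finite subset of the unit circle. For these, $\bar\alpha'/\alpha'=\zeta^{-2}\rho$ stays away from $1$, so $\pi_{\alpha'}=O(1)$. Since $c_{\beta_0}(\lambda)=c_{\beta_0}(\lambda_1)$, there are $\beta$ and $\mu'$ with
$$|c_\beta(r,\mu')|\gg R^{2s-1}=R^{2k-3}\ge R^k.$$
The exponent $(r,\mu')$ has size $O(R)$, and at most two of our points share the same $r$. So \eqref{hecke} gives $n(R)=O(1)$, a contradiction.
\end{proof}

\section{Pullbacks to special cycles}

In this section $\ell-m\ge2$ and $s>0$. There are now isotropic normal vectors over $\C$, and these let us treat both parities of $m$ at once. We put $y=Q(r)$ and write $\fall xj=x(x-1)\cdots(x-j+1)$.

A \emph{hyperbolic pair} consists of isotropic vectors $v,v'\in L^\perp\otimes\C$ with $\langle v,v'\rangle=-1$. Given such a pair, put $X=\langle\mu,v\rangle$ and $Y=\langle\mu,v'\rangle$, and define the disc polynomials
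$$Z_{n,i}=\sum_{j\ge0}\frac{\fall nj\,\fall ij}{j!\,\fall{(s+n+i-1)}j}X^{n-j}Y^{i-j}(-y)^j.$$

\begin{lem}\label{disc}
(i) The series $F[Z_{n,i}]$ is a modular form of weight $k+n+i$. It vanishes if $P_{n+i}^LF=0$.

(ii) For $0\le i\le\min(M,a)$,
$$X^MZ_{a-i,i}=\sum_{t=0}^i\binom Mt\frac{\fall it\,\fall{(s+i-1)}t}{\fall{(s+a-1)}t\,\fall{(s+a+M-t)}t}\,y^tZ_{a+M-i-t,\,i-t}.$$
\end{lem}
\begin{proof}
For $u=t_1v+t_2v'$ we have $-Q(u)=t_1t_2$. Expanding the generating function gives
\begin{equation}\label{gen}
g_b^s(\langle\mu,u\rangle,-Q(u)y)=\sum_{n+i=b}\frac{(s)_b}{n!\,i!}Z_{n,i}\,t_1^nt_2^i,
\end{equation}
and (i) follows from \eqref{def}.

For (ii), a comparison of coefficients shows that for $i\ge1$,
$$XZ_{n,i}=Z_{n+1,i}+\frac{i(s+i-1)}{(s+n+i)(s+n+i-1)}\,yZ_{n,i-1},$$
while $XZ_{n,0}=Z_{n+1,0}$. The formula follows by induction on $M$. With $\sigma=s+a$, the induction step reduces to the identity
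$$\binom Mt(\sigma+M-t+1)+\binom M{t-1}(\sigma-t)=\binom{M+1}t(\sigma+M-2t+1).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}(i)]
We work in the situation of section \ref{setup}. Let $\mathcal I$ be the set of polynomials $\phi(\mu,y)$ over $\F$ with $F[\phi]\equiv0$. It is a module over $\F[y]$. Every hyperbolic pair over $\F$ lifts to one over $\OO$, because $L^\perp\otimes\OO$ is unimodular and all units of $\OO$ are squares.

\emph{Step 1: lowering the degree.} For $0\le i\le a$, the polynomial $Z_{N-i,i}$ has $p$-integral coefficients, and $N\equiv a$ gives
$$Z_{N-i,i}\equiv X^{Mp}Z_{a-i,i}.$$
This lies in $\mathcal I$ by Lemma \ref{disc}(i). By \eqref{gen}, it follows that
$$\langle\mu,v\rangle^{Mp}\,g_a^s(\langle\mu,u\rangle,-Q(u)y)\in\mathcal I$$
for all $u$ in the span of $v$ and $v'$. For a fixed nonzero isotropic $v$, every $u$ with $\langle u,v\rangle\ne0$ lies in such a span. The condition is Zariski closed in $u$, so it holds for all $u\in L^\perp\otimes\F$.

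On the exponents of $F$ we have $\langle\mu,v\rangle^p=\langle\mu,v^{(p)}\rangle$, where $v^{(p)}$ is obtained by applying Frobenius to the coordinates of $v$. The map $v\mapsto v^{(p)}$ permutes the nonzero isotropic vectors. So we may replace the exponent $Mp$ by $M$. Using \eqref{gen} again, we find $X^MZ_{a-i,i}\in\mathcal I$ for every hyperbolic pair and all $0\le i\le a$.

\emph{Step 2: separating the terms.} Let $i\le\min(M,a)$. Every coefficient in Lemma \ref{disc}(ii) is a unit, since all its factors are positive. By Lemma \ref{disc}(i) and Proposition \ref{sep}, each $Z_{a+M-i-t,i-t}$ lies in $\mathcal I$. In other words, with $b=a+M-2i$, we have $Z_{b+j,j}\in\mathcal I$ for $0\le j\le i$. Now $Z_{b+j,j}$ is $X^b$ times a monic polynomial of degree $j$ in $XY$ over $\F[y]$. Induction on $j$ gives
\begin{equation}\label{mono}
X^{a+M-2i}(XY)^j\in\mathcal I\qquad(0\le j\le i\le\min(M,a)).
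\end{equation}

\emph{Step 3: interpolation.} Put $T=\lfloor\min(M,a)/4\rfloor$ and $b_0=a+M-6T$. Suppose $j+j'\le2T$ is even. Then $X^{b_0+j'}Y^j$ has the form \eqref{mono}, with $i=3T+(j-j')/2\in[2T,4T]$. Hence $X^{b_0}\langle\mu,u\rangle^n\in\mathcal I$ for even $n\le2T$ and $u$ in the span of $v$ and $v'$. As in Step 1, this extends to all $u$. It also holds for odd $n$, because $b_0\equiv N$ mod $2$ and $F\in M_k^\epsilon$. In degrees less than $p$, powers of linear forms span the homogeneous polynomials. Therefore $X^{b_0}\psi(\mu)\in\mathcal I$ for every polynomial $\psi$ of degree at most $2T$.

The $\mu$ with $c(r_0,\mu)\ne0$ lie in a box of side $O(k)$. So there is a product $\psi$ of $O(k)$ affine linear forms that vanishes at all of them except $\mu_0$, and is nonzero at $\mu_0$. For $C$ large its degree is at most $2T$. The coefficient of $\q^{r_0}$ then gives
$$c(\lambda_0)\langle\mu_0,v\rangle^{b_0}\equiv0$$
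for every isotropic $v$. The isotropic vectors span $L^\perp\otimes\F$, and $\mu_0\not\equiv0$ because $\ell\ge3$. Hence $c(\lambda_0)\equiv0$, a contradiction.
\end{proof}

This completes the proofs of Theorems \ref{main} and \ref{bounds}.

\section{Special cases}

\subsection{The exceptional weights}
Here we use the normalization of \cite{W}, which also makes sense for $s\le0$. For $s=0$ and $N\ge1$, it replaces $g_N^s$ by a multiple of $\alpha^N+\bar\alpha^N$, with $\alpha,\bar\alpha$ as in section 3.2.

\begin{ex}
Let $\Phi$ be Borcherds' form of weight $12$ for $\Lambda=\mathrm{II}_{1,25}$ \cite{Bo}. Its exponents are isotropic, and it is invariant under products of two root reflections. Its divisor is the sum of the root hyperplanes, each with multiplicity one.

(i) Let $L$ have codimension one, so $s=-1/2$. On the support of $\Phi$ we have $(1-xt+yt^2)^{1/2}=1-xt/2$. Hence $P_N^L\Phi=0$ for all $N\ge2$.

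(ii) Let $L$ be the complement of a root lattice $A_2(-1)$, so that $s=0$ and the codimension is two. On the support of $\Phi$, the number $\alpha^N+\bar\alpha^N$ is a constant multiple of $(Q(\mu)Q(u))^{N/2}\cos N\vartheta$, where $\vartheta$ is the angle between $\mu$ and $u$. Thus $P_N^L\Phi(u)$ is a harmonic polynomial of degree $N$ in $u$. It is invariant under rotation by $2\pi/3$, so it vanishes unless $3\mid N$.

(iii) Keep this $L$, and choose nonzero orthogonal vectors $v,v^*\in A_2(-1)$. Then $L$ has codimension one in $(v^*)^\perp$. If $v^*$ is not proportional to a root, the restriction $F$ of $\Phi$ to $(v^*)^\perp$ is nonzero and has $s=0$. By (ii), $P_N^LF=0$ unless $3\mid N$.

(iv) If $v^*$ is a root, the quasi-pullback $F$ of $\Phi$ to $(v^*)^\perp$ is nonzero of weight $13$, so $s=1$. Since $\partial_x(\alpha^{N+1}+\bar\alpha^{N+1})=(N+1)g_N^1$, the form $P_N^LF(v)$ is a multiple of the derivative of $P_{N+1}^L\Phi(u)$ at $u=v$ in the direction $v^*$. It vanishes unless $3\mid N+1$.

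In each case a nonzero form is killed by $P_N^L$ for infinitely many even $N$ and infinitely many odd $N$. So Theorem \ref{main} fails in each of the four exceptional cases.
\end{ex}

\subsection{A lower bound}

\begin{prop}\label{lower}
Let $k$ run through the large multiples of a suitable fixed integer. If $P_N^L,\dots,P_{N+3}^L$ are jointly injective on $M_k(\Gamma)$, then $N\gg k^{\ell/(\ell-1)}$.
\end{prop}
\begin{proof}
For these weights $\dim M_k(\Gamma)\gg k^\ell$. The target has dimension $O((k+N)^m(N+1)^{\ell-m-1})$, which is $O((k+N)^{\ell-1})$.
\end{proof}

In particular $N_0\gg k^{\ell/(\ell-1)}$ along these weights. For $\ell=2$, Theorem \ref{bounds}(ii) shows that the four operators are jointly injective once $N\ge Ck^2$, so the two bounds match.

\subsection{Hilbert modular forms and Rankin--Cohen brackets}
When $\ell=2$, no weight is exceptional. The pullbacks to Hirzebruch--Zagier curves are Cohen's operators \cite[Proposition 6.2]{W}, and Theorem \ref{bounds}(ii) applies to them in every weight. The split case gives the following.

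\begin{cor}
Let $\Gamma_0\subseteq\mathrm{SL}_2(\Z)$ be a congruence subgroup. There is a constant $C$ such that, for any $k\ge1$, any basis $f_1,\dots,f_n$ of $M_k(\Gamma_0)$ and any $N\ge Ck^4$, the Rankin--Cohen brackets $[f_i,f_j]_N$ are linearly independent. Here $i\le j$ if $N$ is even, and $i<j$ if $N$ is odd.
\end{cor}
\begin{proof}
Take $\Lambda=\mathrm{II}_{1,1}$ and let $\mathbb H_L$ be the diagonal in $\mathbb H\times\mathbb H$. The pullback of $f_i(\tau_1)f_j(\tau_2)$ is a fixed nonzero multiple of $[f_i,f_j]_N$, and $w\mapsto-w$ interchanges $\tau_1$ and $\tau_2$.
\end{proof}

\subsection{Siegel modular forms and Jacobi forms}

\begin{cor}
Let $k\ge3$ and $t\ge1$. For all sufficiently large $N\equiv k$ mod $2$, the following two maps are injective:

(i) the pullback to the diagonal, $M_k(\mathrm{Sp}_4(\Z))\to S_{k+N}(\mathrm{SL}_2(\Z))^{\otimes2}$;

(ii) the Eichler--Zagier development coefficient, $D_N:J_{k,t}^{\mathrm{cusp}}\to S_{k+N}(\mathrm{SL}_2(\Z))$.
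\end{cor}
\begin{proof}
Take $L=\mathrm{II}_{1,1}$ and $\Lambda=L\oplus\Z v$ with $Q(v)=-t$. Weights $k\ge3$ are not exceptional. For $t=1$ we obtain Siegel modular forms, which have parity $(-1)^k$ in $w$. So (i) follows from Theorem \ref{main}.

For (ii), the theta lift of a Jacobi cusp form $\phi$ has parity $(-1)^k$, and its first Fourier--Jacobi coefficient is $\phi$. By \cite[Proposition 5.6]{W}, its $N^{\text{th}}$ pullback is the theta lift of $D_N\phi$. If $D_N\phi=0$ and $N\ge N_0$, then the lift vanishes by Theorem \ref{main}, and hence $\phi=0$.
\end{proof}

\end{document}
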